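# Selling Many Units of a Common-Value Good: Informational Robustness with and without Competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $K$ identical units to $N$ buyers who each want one unit and share a common value. She does not know the buyers' information, and she evaluates a mechanism by its lowest revenue across information structures and equilibria. This problem has been solved for one unit. We solve it exactly for unlimited supply ($K=N$) and every $N$, when the seller knows the mean and the range of the value. We then consider every supply level and every nondegenerate prior. The surplus per unit that the seller must give up has exact order $(N-K+N^{2/3})^{-1/2}$, and we find the leading constant whenever $N-K\gg N^{2/3}$. In particular, a large market guarantees the seller almost the full surplus even when the buyers do not compete at all.

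## 1. Introduction

How much revenue can a seller be sure of when she does not know what her buyers know? For one unit of a common-value good, Brooks and Du (2021) identify the optimal mechanism and show that its guarantee approaches the expected value at rate $N^{-1/2}$. Their buyers compete for a scarce object. In share offerings, ticket sales and markets for digital goods, however, supply is comparable to the number of buyers and may be large enough to serve them all.

The single-unit theory says little about these markets. Its optimal auction divides the supply in proportion to the bids, which is infeasible when no buyer can take more than one unit. The seller could instead split the buyers into $K$ groups and auction one unit to each group. This loses order $\sqrt{K/N}$ per unit, which does not vanish when supply grows with the market. To our knowledge, the optimal guarantee with several units was unknown, as was whether it approaches the full surplus in such markets.

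Our first result is an exact solution for unlimited supply, when the seller knows that the value lies in $[0,1]$ and knows its mean. In the worst case, the buyers have independent exponential signals, and the expected value of the good depends only on a group of the most pessimistic buyers. The optimal allocation serves everyone else for sure and rations this group. The group is determined by the constants of the Straight-Jacket Auction, a mechanism from the apparently unrelated problem of selling many goods to one buyer.

Our second result covers every $K$ and every nondegenerate prior. The optimal loss per unit is of order

$$
\frac{1}{\sqrt{N-K+N^{2/3}}},
$$

and a mechanism that does not depend on the prior attains this order. What matters is the number of buyers who must go unserved, until that number falls to about $N^{2/3}$. From there on, the loss is of order $N^{-1/3}$. When $N-K\gg N^{2/3}$, we also obtain the leading constant and an explicit allocation rule that attains it.

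The intuition is that robust revenue comes from making allocations sensitive to bids. Scarcity provides this sensitivity for free. Without scarcity, the seller has to create it by withholding units from low bidders. Rationing a fraction $a$ of the buyers wastes order $Na$ of surplus and leaves information rents of order $\sqrt{N/a}$. The two costs balance at $a=N^{-1/3}$.

### Related Literature

For one buyer, Roesler and Szentes (2017) find the information structure that minimizes the seller's profit, and Du (2018) finds the matching robust mechanism. Du also proves that one unit can be sold at almost its expected value to many buyers. Bergemann, Brooks and Morris (2016) solve the case of one unit, two buyers and a binary value. Brooks and Du (2021) solve the general single-unit problem, and Brooks, Du and Feffer (2025) treat one unit with asymmetric expected values.

Independent exponential signals, proportional rationing and revenue bounds based on local deviations all come from this literature. Our two lemmas adapt the bounds of Du (2018) and Brooks and Du (2021, 2024). Our contribution is to find allocations and information structures for which these bounds meet under unit demand. Our extension to several goods uses an argument of Deb and Roesler (2021).

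The polytopes in our exact solution are due to Giannakopoulos and Koutsoupias (2018). We rely on a matching theorem for these polytopes that Basford and Condorelli (2026) recently proved in every dimension. Both papers concern one buyer with independent uniform values.

Finally, Pesendorfer and Swinkels (1997) study large common-value auctions for a fixed format and conditionally independent signals. There, prices aggregate information when the numbers of winners and of losers both grow. Prior-free auctions for digital goods (Goldberg et al., 2006) assume private values.

## 2. The Model

A seller has $K$ units, which are worthless to her, and faces buyers $i\in[N]=\{1,\dots,N\}$, where $1\le K\le N$.

**Values:** Each buyer wants one unit. The common value $v\in[0,1]$ has a nondegenerate prior $F$ with mean $\mu$. A buyer who is served with probability $q_i$ and pays $t_i$ receives $vq_i-t_i$. The feasible allocations are

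$$
Q=\Big\{q\in[0,1]^N:\ \sum_i q_i\le K\Big\}.
$$

**Information Structure:** An information structure is a joint distribution of $v$ and the buyers' private signals, with marginal $F$ for $v$. It is common knowledge among the buyers.

**Mechanism:** A mechanism consists of finite message sets, an allocation rule with values in $Q$, and transfers. Each buyer has an opt-out message that gives him $q_i=t_i=0$ whatever the others send.

**Guarantee:** The guarantee of a mechanism is the infimum of its expected revenue over all information structures and all Bayes Nash equilibria. The supremum of the guarantee over mechanisms is $\Pi_{N,K}(F)$. The full surplus is $K\mu$, and the optimal *loss per unit* is

$$
\ell_{N,K}(F)=\mu-\Pi_{N,K}(F)/K .
$$

### 2.1. Discussion of the model

As in Brooks and Du (2021, 2024), participation is an interim requirement, and transfers may be negative at some message profiles. We work with finite mechanisms, so an optimal allocation rule on continuous bids is understood as the limit of its discretizations.

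Our upper bounds on revenue use independent signals. A finite mechanism then has an equilibrium (Milgrom and Weber, 1985), and the bounds hold in every equilibrium. Our results therefore do not depend on how equilibria are selected.

### 2.2. Two bounds on revenue

Throughout, $s=(s_1,\dots,s_N)$ has independent standard exponential coordinates, and $s(I)=\sum_{i\in I}s_i$. If $g$ is bounded, is Lipschitz in $s_i$, and vanishes at $s_i=0$, integration by parts gives

$$
\mathbb E[\partial_i g(s)]=\mathbb E[g(s)]. \tag{1}
$$

**Lemma 1.** *Suppose that buyer $i$ observes $s_i$ and that $w(s)=\mathbb E[v\mid s]$ is Lipschitz. In every equilibrium of every mechanism, revenue is at most*

$$
\mathbb E\Big[\max_{q\in Q}\sum_i q_i\big(w(s)-\partial_iw(s)\big)\Big].
$$

We call $w-\partial_iw$ the *virtual value* of buyer $i$.

An allocation rule $q:\mathbb R_+^N\to Q$ is *regular* if $q_i(s)=\int_0^{s_i}\rho_i(y,s_{-i})\,dy$ for bounded measurable functions $\rho_i$. Its *sensitivity* is $X=\sum_i\rho_i$.

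**Lemma 2.** *Let $q$ be a regular allocation rule with sensitivity $X$.*

*(a) For all $z,\varepsilon>0$, there is a mechanism that guarantees at least $z\,\mathbb E_F[v]-\mathbb E(z-X(s))^+-\varepsilon$ under every prior $F$ on $[0,1]$.*

*(b) For every $F$, there is a joint distribution of $(v,s)$, with the given marginals, such that $\Pi_{N,K}(F)\ge\mathbb E[vX(s)]$.*

The mechanisms in Lemma 2 discretize $q$ and use explicit transfers. Both lemmas are proved in the appendix.

## 3. The optimal guarantee with unlimited supply

In this section $K=N$. We begin with the geometric result that we need.

**Proposition 1** (Giannakopoulos and Koutsoupias, 2018; Basford and Condorelli, 2026). *There are constants $0=A_0<A_1<A_2<\cdots$ with nondecreasing increments that have the following property. For every $r\ge1$, the polytope*

$$
B_r=\{y\in\mathbb R_+^r:\ y(J)\le A_r-A_{r-|J|}\text{ for all }J\subseteq[r]\}
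$$

*admits measurable functions $\pi^r_1,\dots,\pi^r_r:B_r\to[0,1]$ such that*

1. *$\sum_i\pi_i^r=1$ almost everywhere on $B_r$;*
2. *$\pi^r_i$ integrates to one along almost every line that meets $B_r$ and is parallel to the $i$th axis.*

The $A_r$ are the normalized cumulative discounts of the Straight-Jacket Auction, once there are enough goods for bundles of size $r$ to be sold. They are computed recursively by equating the volume of $B_r$ to the total volume of its $r$ coordinate projections. The first two are $A_1=1$ and $A_2=2+\sqrt2$. In Basford and Condorelli (2026), Theorem 1 gives the constants and their ordering, Theorem 4 and Lemma 8 give Hall's condition, and Theorem 2 and Lemma 6 turn that condition into the functions $\pi_i^r$.

**Pessimistic Group:** For $\lambda>0$, define

$$
w_\lambda(s)=\exp\Big(\min_{I\subseteq[N]}\big\{s(I)-A_{|I|}/\lambda\big\}\Big). \tag{2}
$$

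Let $I(s)$ be the minimizer, which is unique almost everywhere. It consists of the $r$ buyers with the lowest signals, for some $r\ge0$. Since the empty set is allowed, $w_\lambda\le1$. Writing $s_{(1)}\le\dots\le s_{(N)}$ for the ordered signals, let

$$
p(\lambda)=\Pr[I(s)=\emptyset]=\Pr\big[s_{(1)}+\dots+s_{(r)}\ge A_r/\lambda\ \text{ for all }r\le N\big].
$$

The mean $\mathbb E[w_\lambda]$ is continuous and strictly increasing in $\lambda$, with limits $0$ and $1$. Hence there is a unique $\lambda$ with $\mathbb E[w_\lambda]=\mu$.

**Theorem 1.** *Let $K=N$, let $\mathbb E[w_\lambda]=\mu$, and put*

$$
\Pi^*=\lambda\big(\mu-p(\lambda)\big).
$$

1. *Mechanism: For every $\varepsilon>0$, there is a mechanism that guarantees $\Pi^*-\varepsilon$ under every prior on $[0,1]$ with mean $\mu$.*
2. *Information structure: Suppose $v\in\{0,1\}$, buyer $i$ observes $s_i$, and $\Pr[v=1\mid s]=w_\lambda(s)$. Then no equilibrium of any mechanism raises more than $\Pi^*$.*

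*Thus $\Pi^*$ is the optimal guarantee of a seller who knows only the mean and the range of the value. It also equals $\Pi_{N,N}(F)$ for the binary prior with mean $\mu$.*

Under (2), buyers in the pessimistic group have virtual value zero, so the seller is indifferent about serving them. All other buyers have positive virtual values and should be served. The optimal allocation uses this indifference to hold its sensitivity at $\lambda$ whenever the group is nonempty. Proposition 1 shows that this can be done while raising each buyer's allocation from exactly zero to exactly one.

**Example.** For $N=1$, the distribution of $w_\lambda$ is the truncated Pareto distribution of Roesler and Szentes (2017), and $\Pi^*=e^{-1/\lambda}$. For $N=2$, put $y=(2+\sqrt2)/\lambda$. Direct integration gives

$$
\mu=e^{-y}\big(1+y+(\sqrt2-1)y^2\big),\qquad \Pi^*=e^{-y}\big(2+\sqrt2\,y\big).
$$

At $\mu=1/2$, the guarantee per buyer is about $0.187$ with one buyer and $0.227$ with two. Linking the two sales raises the guarantee although the buyers do not compete.

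### 3.1. Proof of Theorem 1

**Step 1: The region where a given group is pessimistic is a product.** We claim that a set $I$ of size $r$ attains the minimum in (2) if and only if

$$
\lambda s(H)\le A_r-A_{r-|H|}\quad\text{for all }H\subseteq I,\qquad
\lambda s(H')\ge A_{r+|H'|}-A_r\quad\text{for all }H'\subseteq[N]\setminus I. \tag{3}
$$

These conditions say that neither deleting $H$ nor adding $H'$ lowers the objective, so they are necessary. For sufficiency, suppose that we do both, with $|H|=h$ and $|H'|=h'$. By (3), $\lambda$ times the change in the objective is at least

$$
(A_{r+h'}-A_r)-(A_{r-h+h'}-A_{r-h}).
$$

This is nonnegative because the increments of $A$ are nondecreasing. (The same argument describes purchase regions in Giannakopoulos and Koutsoupias, 2018.)

The first half of (3) says that $\lambda s_I\in B_r$. The second half involves only the remaining coordinates.

**Step 2: The allocation rule.** Define

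$$
\rho_i(s)=\begin{cases}\lambda\,\pi_i^{|I|}(\lambda s_I)&\text{if } i\in I=I(s),\\ 0&\text{otherwise,}\end{cases}
\qquad q_i(s)=\int_0^{s_i}\rho_i(y,s_{-i})\,dy,
$$

where the coordinates of $B_{|I|}$ are labeled by $I$.

Fix $s_{-i}$. Among the sets that contain $i$, the minimizer $I$ in (2) does not depend on $s_i$, and it is unique for almost every $s_{-i}$. Its objective value increases with $s_i$, while the values of sets that exclude $i$ are constant. At $s_i=0$, adding $i$ to any set strictly lowers the objective. Hence there is a threshold $\tau>0$ such that $I(s)=I$ for $s_i<\tau$ and $i\notin I(s)$ for $s_i>\tau$.

By Step 1, $[0,\lambda\tau]$ is the whole section of $B_{|I|}$ along the $i$th axis through $\lambda s_{I\setminus\{i\}}$. Proposition 1 therefore gives $\int_0^\tau\rho_i\,ds_i=1$ for almost every $s_{-i}$. On the exceptional null set of lines, redefine $\rho_i=0$.

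The rule $q$ now takes values in $[0,1]^N=Q$ and is regular. Almost everywhere,

$$
q_i(s)=1\ \text{ if } i\notin I(s),\qquad X(s)=\lambda\,\mathbf 1\{I(s)\ne\emptyset\}. \tag{4}
$$

**Step 3: The guarantee.** By (4), $\mathbb E(\lambda-X)^+=\lambda p(\lambda)$. Lemma 2(a) with $z=\lambda$ proves part 1.

**Step 4: The upper bound.** Write $w=w_\lambda$. This function is Lipschitz, and almost everywhere

$$
w-\partial_iw=w\,\mathbf 1\{i\notin I(s)\}.
$$

By (4), $q$ maximizes the sum of allocated virtual values almost everywhere. Applying (1) to $q_iw$ gives $\mathbb E[q_i(w-\partial_iw)]=\mathbb E[w\rho_i]$. Lemma 1 therefore bounds revenue by

$$
\mathbb E[wX]=\lambda\,\mathbb E\big[w\,\mathbf 1\{I(s)\neq\emptyset\}\big]=\lambda\big(\mu-p(\lambda)\big).
$$

The last equality holds because $w=1$ when $I(s)=\emptyset$. This proves part 2. ∎

## 4. The optimal guarantee in large markets

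We now allow any $K$ and any nondegenerate $F$. Two quantities describe the answer.

**Dispersion of the Prior:** Let $Z$ be standard normal with distribution function $\Phi$, and let $F^{-1}$ be the quantile function of $F$. Define

$$
\Gamma(F)=\mathbb E\big[Z\,F^{-1}(\Phi(Z))\big]>0 .
$$

**Supply Coefficient:** For $a>0$, define

$$
c(a)=\frac1{a-1+e^{-a}},\qquad \kappa(a)=c(a)\big(1-(1+a)e^{-a}\big),
$$

$$
\sigma(a)^2=1-2ae^{-a}-e^{-2a},\qquad b(a)=c(a)\sigma(a).
$$

We show below that $\kappa$ decreases strictly from $1$ to $0$. We can therefore define $\Lambda$ on $(0,1)$ by

$$
\Lambda(\kappa(a))=\frac{b(a)\sqrt{1-\kappa(a)}}{\kappa(a)} .
$$

It extends to a positive continuous function on $[0,1]$, with $\Lambda(0)=1$ and $\Lambda(1)=2/3$.

**Theorem 2.** *Let $F$ be nondegenerate.*

1. *Order of the loss: There are a universal constant $C$ and a constant $c_F>0$ such that, for all $1\le K\le N$,*

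$$
\frac{c_F}{\sqrt{N-K+N^{2/3}}}\le\ell_{N,K}(F)\le\frac{C}{\sqrt{N-K+N^{2/3}}}.
$$

*The upper bound is achieved by a mechanism that depends only on $N$ and $K$.*

2. *Leading constant: Along every sequence with $(N-K)/N^{2/3}\to\infty$,*

$$
\ell_{N,K}(F)=(1+o(1))\,\frac{\Gamma(F)\,\Lambda(K/N)}{\sqrt{N-K}}.
$$

For fixed $K$, the loss is asymptotic to $\Gamma(F)/\sqrt N$, which is the single-unit rate of Brooks and Du (2021). The same rate holds when any fixed fraction of the buyers, short of all of them, can be served. For $K=N$, the theorem shows that the guarantee in Theorem 1 is $N\mu-\Theta(N^{2/3})$.

The allocation behind both parts is simple. A bid $s_i$ is converted into a demand

$$
f_a(s_i)=c(a)\big(\min\{s_i,a\}-e^{\min\{s_i,a\}-a}+e^{-a}\big),
$$

which rises concavely from zero and reaches one at $s_i=a$. The seller fills the demands if she can and rations them proportionally otherwise. In the matching information structure, the expected value depends on the signals only through $\sum_i\min\{s_i,a\}$.

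### 4.1. Proof of Theorem 2

We write $x\asymp y$ if $x/y$ is bounded above and below by positive constants.

**Step 1: Preliminaries.** We have

$$
\kappa(a)=\frac{\int_0^a ye^{-y}\,dy}{\int_0^a(1-e^{-y})\,dy}.
$$

The ratio of the integrands is $y/(e^y-1)$, which is strictly decreasing. Hence $\kappa$ is strictly decreasing. As $a\to0$,

$$
c\sim2/a^2,\qquad \sigma^2\sim a^3/3,\qquad 1-\kappa\sim a/3.
$$

As $a\to\infty$, we have $c\sim\kappa\sim1/a$ and $\sigma\to1$. These expansions give the stated properties of $\Lambda$. They also give $1-\kappa(a)\asymp\min\{a,1\}$ and $\sigma(a)\asymp\min\{a,1\}^{3/2}$. Expanding the definitions shows that

$$
\kappa(a)-e^{-a}=c(a)\sigma(a)^2. \tag{5}
$$

Let $a^*$ solve $\kappa(a^*)=K/N$, with $a^*=0$ if $K=N$. For $K<N$,

$$
b(a^*)\sqrt N=\Lambda(K/N)\,\frac{K}{\sqrt{N-K}}. \tag{6}
$$

Now fix $\beta\ge1$, suppose $N\ge\beta^3$, and let $a=\max\{a^*,\beta N^{-1/3}\}$. Then, with constants that depend only on $\beta$,

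$$
b(a)\sqrt N\asymp\frac{K}{\sqrt{N-K+N^{2/3}}}. \tag{7}
$$

Indeed, if $a=a^*$, then $N-K\asymp N\min\{a,1\}\ge N^{2/3}$, and (6) applies. Otherwise $K\ge N\kappa(1)$ and $N-K=O(N^{2/3})$, so both sides of (7) have order $N^{2/3}$.

Finally, $\min\{s_i,a\}$ has mean $1-e^{-a}$ and variance $\sigma(a)^2$. Put

$$
T=\frac1{\sigma(a)\sqrt N}\sum_i\big(\min\{s_i,a\}-1+e^{-a}\big).
$$

The standardized third absolute moment of each summand is $O(\min\{a,1\}^{-1/2})$. By Lyapunov's theorem, $T$ converges in distribution to $Z$ whenever $N\min\{a,1\}\to\infty$.

**Step 2: The mechanism.** Fix $a>0$ and write $f=f_a$. Then $f'(x)=c(a)(1-e^{x-a})^+$, and

$$
\mathbb E f(s_i)=\kappa(a),\qquad f(x)-f'(x)=c(a)\big(\min\{x,a\}-1+e^{-a}\big). \tag{8}
$$

Define

$$
S=\sum_j f(s_j),\qquad \gamma=\min\{1,K/S\},\qquad q_i=\gamma f(s_i),
$$

with $\gamma=1$ if $S=0$. This rule is feasible and regular.

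Let $Y=\sum_i\big(f(s_i)-f'(s_i)\big)$. By (8), $Y=b(a)\sqrt N\,T$. Since $f$ and $-f'$ are both nondecreasing, they have nonnegative covariance, so

$$
\operatorname{Var}S\le\operatorname{Var}Y=b(a)^2N. \tag{9}
$$

Differentiating $q$ gives, almost everywhere,

$$
X=\min\{S,K\}-\gamma Y-E,\qquad E=\mathbf 1\{S>K\}\,\frac{\gamma}{S}\sum_i f(s_i)f'(s_i)\ge0 .
$$

By (1), $\mathbb E X=\mathbb E\sum_iq_i=\mathbb E\min\{S,K\}$. Hence $\mathbb E[E]=-\mathbb E[\gamma Y]$.

*The upper bound in part 1.* Take $a=\max\{a^*,N^{-1/3}\}$. The expression for $X$ and (9) give

$$
\begin{aligned}
\mathbb E(K-X)^+&\le\mathbb E(K-S)^++\mathbb E(\gamma Y)^+-\mathbb E[\gamma Y]\\
&\le \big(K-N\kappa(a)\big)+2b(a)\sqrt N .
\end{aligned}
$$

The term $K-N\kappa(a)$ is zero if $a=a^*$. Otherwise it is $O(N^{2/3})$, which is $O(b(a)\sqrt N)$. Lemma 2(a) with $z=K$, together with (7), proves the upper bound. The mechanism does not depend on $F$.

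*The upper bound in part 2.* Put $d=b(a^*)\sqrt N$. Fix $t>0$ and choose $a$ so that

$$
N\kappa(a)=K+td.
$$

By (6) and the hypothesis, $d=o(K)$ and $d=o(N-K)$. Such an $a$ therefore exists for large $N$, and

$$
\frac{\kappa(a)}{\kappa(a^*)}\to1,\qquad\frac{1-\kappa(a)}{1-\kappa(a^*)}\to1 .
$$

Since $\Lambda$ is positive and continuous on $[0,1]$, it follows that $b(a)\sqrt N=(1+o(1))d$. Also $N\min\{a,1\}\to\infty$.

Take the joint distribution of $(v,s)$ from Lemma 2(b). Since $0\le v\le1$, $E\ge0$ and $\mathbb EY=0$,

$$
\begin{aligned}
K\mu-\mathbb E[vX]&\le\mathbb E(K-S)^++\mathbb E[(v-1)\gamma Y]\\
&\le\mathbb E(K-S)^++\mathbb E[vY]+\|1-\gamma\|_2\,\|Y\|_2 .
\end{aligned}
$$

We bound the three terms in turn.

- The inequality $(x-y)^+\le x^2/(4y)$, with $x=\mathbb ES-S$ and $y=td$, and (9) give $\mathbb E(K-S)^+\le(1+o(1))\,d/(4t)$.
- The expectation $\mathbb E[vT]$ is at most the integral of the product of the quantile functions of $v$ and $T$. The quantile function of $T$ converges to $\Phi^{-1}$ almost everywhere and is bounded in $L^2$, so it converges in $L^1$. Hence $\mathbb E[vY]\le(\Gamma(F)+o(1))\,d$.
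- Since $1-\gamma\le(S-K)^+/K$, we have $\|1-\gamma\|_2\le(t+1+o(1))\,d/K\to0$. The last term is therefore $o(d)$.

Letting $t\to\infty$ gives $\limsup K\ell_{N,K}(F)/d\le\Gamma(F)$. By (6), this is the required upper bound.

**Step 3: The information structure.** Fix $a>0$ and $\varepsilon,\theta\in(0,1)$. Buyer $i$ observes $s_i$. Let $\zeta$ be an independent standard normal variable, and let $G$ be the distribution function of $T+\varepsilon\zeta$.

With probability $\theta$, set $v=F^{-1}(G(T+\varepsilon\zeta))$. Otherwise, draw $v$ independently from $F$. Then $v$ has distribution $F$, and

$$
w(s)=(1-\theta)\mu+\theta g(T),\qquad g(x)=\mathbb E\big[F^{-1}(G(x+\varepsilon\zeta))\big].
$$

Differentiating the Gaussian convolution gives

$$
g'(x)=\varepsilon^{-1}\,\mathbb E\big[\zeta F^{-1}(G(x+\varepsilon\zeta))\big]\in(0,1/\varepsilon].
$$

In particular, $w$ is Lipschitz. A buyer with $s_i>a$ has virtual value $w$. A buyer with $s_i<a$ has virtual value $w-\theta g'(T)/(\sigma(a)\sqrt N)$. All virtual values are nonnegative if

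$$
\frac{\theta}{\varepsilon\sigma(a)\sqrt N}\le(1-\theta)\mu. \tag{10}
$$

Let $R$ be the number of buyers with $s_i>a$. Under (10), the maximum in Lemma 1 is attained by selling all $K$ units and giving these buyers priority. Hence

$$
K\ell_{N,K}(F)\ge\frac{\theta}{\sigma(a)\sqrt N}\,\mathbb E\big[(K-R)^+g'(T)\big]. \tag{11}
$$

For fixed $N$ and $K$, condition (10) holds when $\theta$ is small. Thus $\ell_{N,K}(F)>0$ for every $N$ and $K$.

Now take $\theta=1-\varepsilon$. Consider a sequence with $N\to\infty$ along which $a\ge\max\{a^*,N^{-1/3}\}$ and $\sigma(a)\sqrt N\ge1/(\varepsilon^2\mu)$. Then (10) holds. By (5),

$$
K-\mathbb ER\ge N\big(\kappa(a)-e^{-a}\big)=Nc(a)\sigma(a)^2 .
$$

Since $0<g'\le1/\varepsilon$, inequality (11) yields

$$
K\ell_{N,K}(F)\ge(1-\varepsilon)\,b(a)\sqrt N\left(\mathbb Eg'(T)-\frac{\sqrt{\operatorname{Var}R}}{\varepsilon Nc(a)\sigma(a)^2}\right).
$$

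Here $\operatorname{Var}R=Ne^{-a}(1-e^{-a})$. The subtracted fraction is $O((Na)^{-1/2})$ for $a\le1$ and $O(ae^{-a/2}N^{-1/2})$ for $a\ge1$. It therefore tends to zero.

To evaluate $\mathbb Eg'(T)$, let $Z'=(Z+\varepsilon\zeta)/\sqrt{1+\varepsilon^2}$, with $Z$ independent of $\zeta$. By Step 1, the pair $(\zeta,G(T+\varepsilon\zeta))$ converges in distribution to $(\zeta,\Phi(Z'))$. The function $F^{-1}$ is bounded and almost everywhere continuous, and $\mathbb E[\zeta\mid Z']=\varepsilon Z'/\sqrt{1+\varepsilon^2}$. Hence $\mathbb Eg'(T)\to\Gamma(F)/\sqrt{1+\varepsilon^2}$, and

$$
\liminf\frac{K\ell_{N,K}(F)}{b(a)\sqrt N}\ge\frac{1-\varepsilon}{\sqrt{1+\varepsilon^2}}\,\Gamma(F). \tag{12}
$$

*The lower bound in part 1.* Take $\varepsilon=1/2$ and $a=\max\{a^*,\beta N^{-1/3}\}$. Choose $\beta\geq1$ so large that $\sigma(a)\sqrt N\ge4/\mu$ whenever $N\ge\beta^3$. Then (7) and (12) give the bound for all large $N$, uniformly in $K$. Only finitely many pairs $(N,K)$ remain, and each has a positive loss.

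*The lower bound in part 2.* Take $a=a^*$. The hypothesis implies $N\min\{a,1\}^3\to\infty$, so $\sigma(a)\sqrt N\to\infty$. Thus (12) holds for every $\varepsilon$. Letting $\varepsilon\to0$ and using (6) completes the proof. ∎

### 4.2. Several goods

Suppose that there are $n$ goods with $K$ copies of each. Each buyer wants one copy of every good and has additive values. The common value vector $(v_1,\dots,v_n)\in[0,1]^n$ is exchangeable, and $\bar F$ is the distribution of its average.

**Corollary 1.** *The optimal guarantee is $n\,\Pi_{N,K}(\bar F)$, and it is approached by mechanisms that sell only the grand bundle.*

Theorem 2 therefore describes the optimal loss in this market whenever $\bar F$ is nondegenerate. The proof, in the appendix, uses the observation of Deb and Roesler (2021, Lemma 1) that under exchangeability, information about the sum alone gives all goods the same expected value.

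## 5. Concluding remarks

A seller who does not know her buyers' information can guarantee almost the full surplus in a large common-value market, whatever her supply. Competition improves the rate of convergence from $N^{-1/3}$ to $N^{-1/2}$, but convergence does not require it.

Our exact solution covers unlimited supply with a known mean and range. Its value and worst-case information structure are explicit, while its allocation within the pessimistic group comes from a matching theorem. We do not have an exact finite-market solution for $1<K<N$, or for unlimited supply with an arbitrary known prior. In those cases, Theorem 2 determines the loss up to constants, and up to a factor $1+o(1)$ when $N-K\gg N^{2/3}$. The leading constant when $N-K=O(N^{2/3})$ remains open.

## Appendix A. Omitted proofs

**Proof of Lemma 1.** Fix an equilibrium. Let $u_{i,m}(x)$ be buyer $i$'s expected payoff from message $m$ when his signal is $x$, and let $U_i=\max_m u_{i,m}$. These functions are Lipschitz. Since signals are independent, for almost every $x$ and every optimal message $m$,

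$$
U_i'(x)=u_{i,m}'(x)=\mathbb E\big[\partial_iw(x,s_{-i})\,q_i(m,m_{-i})\big].
$$

Opting out gives $U_i(0)\ge0$. Integration by parts then gives

$$
\mathbb EU_i(s_i)=U_i(0)+\mathbb EU_i'(s_i)\ge\mathbb E[q_i\,\partial_iw].
$$

Revenue equals $\sum_i\big(\mathbb E[wq_i]-\mathbb EU_i(s_i)\big)$, which proves the bound. ∎

**Proof of Lemma 2.** Let $\psi:\mathbb R\to\mathbb R$ be Lipschitz and put $\varphi(v)=\inf_x\{\psi(x)+vx\}$. We construct mechanisms that depend only on $q$ and $\psi$ and whose guarantees are at least

$$
\mathbb E_F\,\varphi(v)-\mathbb E\,\psi(X(s))-\varepsilon. \tag{13}
$$

*Allocations.* Fix a mesh $h>0$ and an integer $M$. Each buyer's messages are $0,\dots,M$. To a message profile $k$, associate the cell $C_k=\prod_j[k_jh,(k_j+1)h)$.

Let $\bar\rho$ bound all the $|\rho_i|$, and put $\eta=K/(K+N\bar\rho h)$. Define $q_i^h(k)$ as $\eta$ times the average of $q_i$ over the face $s_i=k_ih$ of $C_k$. This face average differs from the average of $q_i$ over $C_k$ by at most $\bar\rho h$. Hence $q^h(k)\in Q$. Also $q_i^h(k)=0$ when $k_i=0$.

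For a function $g$ of the messages, define

$$
D_ig(k)=\frac{g(k+e_i)-g(k)}{e^h-1}\ \text{ if }k_i<M,\qquad D_ig(k)=0\ \text{ if }k_i=M.
$$

Put $X_h=\sum_iD_iq_i^h$ and $\hat k_i=\min\{\lfloor s_i/h\rfloor,M\}$. We have $|X_h|\le N\bar\rho$. When $s\in[0,Mh)^N$, the value $X_h(\hat k)$ is $\eta h/(e^h-1)$ times the average of $X$ over the cell containing $s$. Hence $X_h(\hat k)\to X(s)$ in $L^1$ as $h\to0$ and $Mh\to\infty$.

*Transfers.* Let $\xi(k)=\psi(X_h(k))-\mathbb E\psi(X_h(\hat k))$, and define

$$
\xi_i(k)=\mathbb E\,\xi(k_1,\dots,k_i,\hat k_{i+1},\dots,\hat k_N)-\mathbb E\,\xi(k_1,\dots,k_{i-1},\hat k_i,\dots,\hat k_N).
$$

Then $\sum_i\xi_i=\xi$ and $\mathbb E\,\xi_i(\hat k_i,k_{-i})=0$. Set

$$
t_i(k)=\mathbb E\,\xi_i\big(\min\{k_i+\hat k_i,M\},k_{-i}\big).
$$

We have $t_i(0,k_{-i})=0$, so message $0$ opts out. For $k_i<M$, memorylessness gives

$$
t_i(k)=(1-e^{-h})\,\xi_i(k)+e^{-h}\,t_i(k+e_i).
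$$

For $k_i=M$, we have $t_i(k)=\xi_i(k)$. In both cases, $t_i-D_it_i=\xi_i$.

*Revenue.* Take any information structure and equilibrium, and let $k$ now denote the equilibrium messages. Buyer $i$ cannot gain by raising his message by one whenever it is below $M$. Thus $\mathbb E[vD_iq_i^h(k)-D_it_i(k)]\le0$. Summing over buyers,

$$
\mathbb E\sum_it_i(k)\ge\mathbb E\big[\xi(k)+vX_h(k)\big]\ge\mathbb E_F\,\varphi(v)-\mathbb E\,\psi(X_h(\hat k)).
$$

The $L^1$ convergence above gives (13).

For (a), take $\psi(x)=(z-x)^+$. Then $\varphi(v)\ge zv$ for all $v\in[0,1]$.

For (b), let $H$ be the distribution function of $X(s)$, and take

$$
\psi(x)=-\int_0^xF^{-1}(1-H(y))\,dy,
$$

with $F^{-1}(0)=0$. Couple $X=H^{-1}(U)$ and $v=F^{-1}(1-U)$, where $U$ is uniform on $[0,1]$. The slope of $x\mapsto\psi(x)+vx$ is nonpositive below $X$ and nonnegative above $X$. Hence $\varphi(v)=\psi(X)+vX$, and (13) equals $\mathbb E[vX]-\varepsilon$. Drawing $s$ from its conditional distribution given $X$ gives the required joint distribution. ∎

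**Proof of Corollary 1.** Selling only the grand bundle is the single-good problem with value $n\bar v$, where $\bar v$ is the average value. This approaches $n\,\Pi_{N,K}(\bar F)$.

Conversely, take any mechanism with allocations $q^1,\dots,q^n$ and transfers $t$. Define a single-good mechanism with allocation $\frac1n\sum_jq^j\in Q$ and transfers $t/n$. Take any information structure about $\bar v$ and any equilibrium of this mechanism.

Extend the information structure to $(v_1,\dots,v_n)$ by making the signals independent of this vector conditional on $\bar v$. By exchangeability, each $v_j$ has expectation $\bar v$ conditional on $\bar v$ and the signals. The same strategies therefore form an equilibrium of the original mechanism, with all payoffs and revenue multiplied by $n$. Its guarantee is thus at most $n\,\Pi_{N,K}(\bar F)$. ∎

## References

Basford, J., and D. Condorelli (2026): "The Optimality of the Straight-Jacket Auction," arXiv:2612.34781.

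Bergemann, D., B. Brooks, and S. Morris (2016): "Informationally Robust Optimal Auction Design," working paper.

Brooks, B., and S. Du (2021): "Optimal Auction Design with Common Values: An Informationally Robust Approach," *Econometrica*, 89, 1313–1360.

Brooks, B., and S. Du (2024): "On the Structure of Informationally Robust Optimal Mechanisms," *Econometrica*, 92, 1391–1438.

Brooks, B., S. Du, and J. Feffer (2025): "Compound Proportional Auctions," working paper.

Deb, R., and A.-K. Roesler (2021): "Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness," arXiv preprint.

Du, S. (2018): "Robust Mechanisms under Common Valuation," *Econometrica*, 86, 1569–1588.

Giannakopoulos, Y., and E. Koutsoupias (2018): "Duality and Optimality of Auctions for Uniform Distributions," *SIAM Journal on Computing*, 47, 121–165.

Goldberg, A., J. Hartline, A. Karlin, M. Saks, and A. Wright (2006): "Competitive Auctions," *Games and Economic Behavior*, 55, 242–269.

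Milgrom, P., and R. Weber (1985): "Distributional Strategies for Games with Incomplete Information," *Mathematics of Operations Research*, 10, 619–632.

Pesendorfer, W., and J. Swinkels (1997): "The Loser's Curse and Information Aggregation in Common Value Auctions," *Econometrica*, 65, 1247–1281.

Roesler, A.-K., and B. Szentes (2017): "Buyer-Optimal Learning and Monopoly Pricing," *American Economic Review*, 107, 2072–2080.
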